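\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{definition}{\textbf{Definition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{corollary}{\textbf{Corollary}}

\newcommand{\mE}{\mathrm{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
{\Large \bf The Finite-Length Tradeoff of the Source-Type Model for Secret Key and Private Key Generation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The simultaneous generation of a secret key (SK) and a private key (PK) by public discussion is studied at finite length. For three terminals and a memoryless source, the capacity region was found by Zhang, Lai, Liang and Wang. Here the least error at any pair of key lengths is determined for an arbitrary source and any number of terminals, one of which is excluded from the PK. It equals the probability that a vector of information densities leaves a polyhedron, up to $O(\gamma)$ bits in length and $O(2^{-\gamma})$ in probability. The constants depend only on the number of terminals. A strong converse and the second-order region follow. The result extends to any number of keys and clearance levels when the lower terminals form a Markov chain. It does not extend to two excluded terminals: two four-terminal sources with the same information densities can have different capacity regions, and membership in the region is undecidable once helpers are allowed.
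\end{abstract}

\section{Introduction}

Terminals with correlated observations can agree on a secret key by talking in public \cite{Maurer93,AC93}. Csisz\'ar and Narayan \cite{CN04} determined the largest rate of one such key for any number of terminals. When every terminal needs the key, their formula reduces to a minimum over partitions \cite{CZ10}.

A network with several clearance levels needs several keys. Ye and Narayan \cite{YN05} considered three terminals that generate a common SK, while two of them also generate a PK hidden from the third. They gave an outer bound on the rate region, and Zhang, Lai, Liang and Wang \cite{ZLLW14} proved that it is always achievable. Later work treats cellular networks \cite{ZLLS17} and many-to-one networks with clearance levels \cite{CY17}. These results concern rates at vanishing error.

More is known about a single key. Hayashi, Tyagi and Watanabe \cite{HTW16} found the second-order term for two terminals, using the converse of \cite{TW15}. For more terminals, the protocol of \cite{TW17} comes within $O(\sqrt{n\log n})$ bits of $n$ times the capacity. We know of no published strong converse or second-order result for the SK-PK region. Binning at fixed rates, as in \cite{ZLLW14}, must allow for the fluctuation of each entropy separately, although only certain combinations of entropies constrain the keys.

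Our main contribution is a pair of matching bounds on the least error for given key lengths. They hold for every source, with no assumption on memory or alphabets, and for any number of terminals sharing the PK. For memoryless sources they locate the optimal lengths within $O(\log n)$ bits. The same theorem covers any number of clearance levels, either for degraded sources or for protocols in which no terminal listens to a higher level. We then show that the formula cannot be extended to all sources and all protocols once two terminals lie below the top level.

In our scheme each terminal speaks once and hides its observation in a list of decoys. Planting a sample in a random list is the idea behind the likelihood encoder \cite{SCP16} and position-based coding \cite{AJW19}. Letting terminals speak in turn parallels the greedy algorithm of \cite{MPEGR16}, and our analysis merges groups of terminals, as does the protocol of \cite{TW17}. The converse adapts the hypothesis test of \cite{TW15} to several keys.

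Section \ref{sec:model} defines the model and Section \ref{sec:main} states the results. Sections \ref{sec:ach} and \ref{sec:conv} prove the main theorem. Section \ref{sec:two} treats two excluded terminals, and Section \ref{sec:concl} concludes.

\section{System Model}\label{sec:model}

Terminal $i\in M=\{1,\dots,m\}$ observes $X_i$, which takes values in a standard Borel space. The joint law $P$ is arbitrary, and a block of $n$ symbols counts as one observation. Terminal $i$ also has independent private randomness $U_i$, and we put $W_i=(X_i,U_i)$. (It is noted in \cite{ZLLW14} that randomization does not change the three-terminal capacity region.) We write $X_T=(X_i)_{i\in T}$ and take logarithms to base 2.

The terminals are divided into nonempty levels $V_1,\dots,V_L$, where $L\ge2$. They are numbered so that the level $\ell(i)$ of terminal $i$ is nondecreasing in $i$. Let $M_l=V_1\cup\dots\cup V_l$ and $M_0=\emptyset$. The key $K_l$ is shared by all terminals of level at least $l$, and is hidden from the eavesdropper and the terminals of $M_{l-1}$ acting together. For $L=2$, the key $K_1$ is the SK and $K_2$ is the PK.

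A protocol has finitely many slots with prescribed speakers. Each message takes finitely many values and is a function of the speaker's $W_i$ and the earlier messages. The transcript $\bF$ is public. At the end, terminal $i$ computes estimates of $K_1,\dots,K_{\ell(i)}$ from $(W_i,\bF)$. We often use the \emph{rectangle property}: each event $\{\bF=f\}$ has the form $\bigcap_i\{W_i\in\mathcal W_i(f)\}$. In particular, given $(X_M,\bF)$, the $U_i$ are independent and the law of $U_i$ depends only on $(X_i,\bF)$.

\begin{definition}\label{def:key}
A protocol generates keys of lengths $b=(b_1,\dots,b_L)$ with error at most $\eps$ if there are random variables $K_1,\dots,K_L$, possibly on an enlarged probability space, with the following properties.

$\bullet$ $K_l$ is a uniform string of $\max\{\lfloor b_l\rfloor,0\}$ bits, independent of $(\bF,W_{M_{l-1}},K_1,\dots,K_{l-1})$.

$\bullet$ With probability at least $1-\eps$, all the estimates are correct.

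\noindent The infimum of the error over all protocols is denoted by $\eps^*(b)$.
\end{definition}

This is a form of strong secrecy. Suppose the estimates disagree with probability $\delta_0$. Suppose also that the estimate of $K_l$ at one terminal of $V_l$ is within variational distance $\delta_l$ of being uniform and independent of $(\bF,W_{M_{l-1}})$. Maximal coupling given $(\bF,W_{M_{l-1}})$ then shows that the error is at most $\delta_0+\dots+\delta_L$.

For $n$ i.i.d.\ copies of a source we write $\eps^*_n$. The \emph{capacity region} is the closure of the set of $R\ge0$ with $\eps^*_n(nR)\to0$.

\begin{definition}
A protocol is \emph{upward} if the messages and estimates of each terminal use only messages from its own and lower levels. The infimum of the error over upward protocols is denoted by $\eps^\uparrow(b)$. A source is \emph{degraded} if each level below $L$ has one terminal and $X_{V_1}-X_{V_2}-\dots-X_{V_L}$ is a Markov chain.
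\end{definition}

Clearly $\eps^*\le\eps^\uparrow$. For $L=2$ the Markov condition is empty, so \emph{every} source with one terminal excluded from the PK is degraded.

\section{Main Results}\label{sec:main}

\subsection{Preliminaries}

We first recall the known result, which is stated in \cite{ZLLW14} for weak secrecy.

\begin{theorem}\cite{YN05,ZLLW14}\label{th:old}
Let the terminal of $V_1$ observe $Z$ and the two terminals of $V_2$ observe $X$ and $Y$, with finite alphabets. The capacity region consists of the pairs $(R_S,R_P)\ge0$ with
\begin{gather*}
R_S\le I(Z;XY),\qquad R_P\le I(X;Y|Z),\qquad R_S+R_P\le\min\{I(X;YZ),I(Y;XZ)\},\\
2R_S+R_P\le H(X)+H(Y)+H(Z)-H(X,Y,Z).
\end{gather*}
\end{theorem}

Our constraints are indexed by patterns. A \emph{pattern} $\pi$ consists of a level $l$, a partition of $V_l$ into blocks $B$, and a label $a(B)\in\{0,\dots,l-1\}$ for each block. It defines a law on the observations of $M_l$, an information density, and a linear form:
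\begin{gather}
Q_\pi=P_{X_{M_{l-1}}}\prod_B P_{X_B|X_{M_{a(B)}}},\qquad
\imath_\pi=\log\frac{dP_{X_{M_l}}}{dQ_\pi}(X_{M_l}),\label{eq:Q}\\
\sigma_\pi(b)=\sum_B\big(b_{a(B)+1}+\dots+b_l\big)-b_l .
\end{gather}
We set $\imath_\pi=+\infty$ on the part of $P$ that is singular to $Q_\pi$. The pattern with a single block labelled $l-1$ is \emph{trivial}, and $\pi$ ranges over nontrivial patterns unless stated otherwise. The coefficients of $\sigma_\pi$ are then nonnegative integers, and $\sigma_\pi(\one)\ge1$ for the all-ones vector $\one$. For $b\in\mathbb R^L$ define
\begin{equation}
\Phi(b)=\Pr\{\imath_\pi<\sigma_\pi(b)\text{ for some }\pi\}.
\end{equation}

In the setting of Theorem \ref{th:old} there are five patterns. With the usual notation for information densities, $1-\Phi(b_S,b_P)$ is the probability that
\begin{gather*}
b_S\le\imath(Z;XY),\qquad b_P\le\imath(X;Y|Z),\qquad b_S+b_P\le\min\{\imath(X;YZ),\imath(Y;XZ)\},\\
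2b_S+b_P\le\log\frac{dP_{XYZ}}{d(P_XP_YP_Z)}(X,Y,Z).
\end{gather*}
These are the inequalities of Theorem \ref{th:old} before expectations are taken.

\subsection{Main Theorem}

\begin{theorem}\label{th:main}
There is a constant $c$, depending only on $m$, such that for every source, every $b\in[0,\infty)^L$ and every integer $\gamma\ge1$,
\begin{align}
\eps^\uparrow(b-c\gamma\one)&\le\Phi(b)+c\,2^{-\gamma},\label{eq:ach}\\
\eps^\uparrow(b)&\ge\Phi(b-c\gamma\one)-c\,2^{-\gamma}.\label{eq:conv}
\end{align}
One message per terminal suffices for \eqref{eq:ach}. If the source is degraded, both bounds hold for $\eps^*$. In particular, they hold for $\eps^*$ for every source with two keys and one excluded terminal.
\end{theorem}

For memoryless sources this gives the following result, which is proved in Appendix \ref{app:cor}. Let $I_\pi=\mE[\imath_\pi]$, and let $(\mathsf N_\pi)$ be a centered Gaussian vector with the same covariance as $(\imath_\pi)$.

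\begin{corollary}\label{cor:iid}
Consider i.i.d.\ copies of a degraded source with finite alphabets.

(a) The capacity region is $\{R\ge0:\sigma_\pi(R)\le I_\pi\text{ for all }\pi\}$. Outside it, $\eps_n^*(nR)\to1$ exponentially fast.

(b) Let $\Psi_n(b)=\Pr\{nI_\pi+\sqrt n\,\mathsf N_\pi<\sigma_\pi(b)\text{ for some }\pi\}$. For a constant $c'$ depending on the source, all $n\ge2$ and all $b\ge0$,
\[
\Psi_n(b-c'(\log n)\one)-\frac{c'}{\sqrt n}\le\eps_n^*(b)\le\Psi_n(b+c'(\log n)\one)+\frac{c'}{\sqrt n}.
\]
If every $\imath_\pi$ has positive variance, then $\eps_n^*(b)=\Psi_n(b)+O((\log n)/\sqrt n)$ uniformly in $b$.

For sources that are not degraded, the same statements hold for upward protocols.
\end{corollary}

Part (a) recovers the region of Theorem \ref{th:old} and adds a strong converse. Part (b) gives the second-order region at every boundary point, including the corners. Indeed, if the variances are positive, $R$ is in the region and $nR+\sqrt n\,r\ge0$, then
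\[
\lim_{n\to\infty}\eps^*_n(nR+\sqrt n\,r)=\Pr\{\mathsf N_\pi<\sigma_\pi(r)\text{ for some $\pi$ with }\sigma_\pi(R)=I_\pi\}.
\]

It is natural to hope for a formula of this type for all sources and all protocols. The next theorem rules this out.

\begin{theorem}\label{th:two}
(a) Suppose $|V_L|\ge2$ and $|M_{L-1}|\ge2$. There are two finite sources with different capacity regions such that, for every $T\subseteq M$, the variable $X_T$ is uniform on its support and has the same entropy in both.

(b) Let $L=2$ and $|V_1|=|V_2|=2$. Allow additional \emph{helpers}, which observe source components and speak, but need no key and from which no key is hidden. No algorithm decides whether a given integer pair lies in the capacity region of a given source, even if all observations are linear functions of independent uniform bits.
\end{theorem}

The two sources in (a) have the same constant information densities. Thus, when $|V_L|\ge2$, entropies determine the capacity region of every finite source \emph{if and only if} exactly one terminal lies below the top level. Part (b) contrasts with \cite{CN04}, where the capacity of either key alone is given by a linear program, with or without helpers.

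\section{Achievability Proof}\label{sec:ach}

Subsection \ref{ssec:tech} proves \eqref{eq:ach}, and Subsection \ref{ssec:int} explains the scheme informally.

\subsection{Technical Proof}\label{ssec:tech}

We assume finite alphabets here and remove this assumption in Appendix \ref{app:gen}. Constants in $O(\cdot)$ depend only on $m$. If $\omega$ has probability mass function $p$, and $q\ge0$ has total mass at most one, then Markov's inequality gives
\begin{equation}\label{eq:markov}
\Pr\{q(\omega)>t\,p(\omega)\}\le1/t .
\end{equation}
We also use this conditionally. Set
\[
\eta=2^{m+1}\gamma,\quad d=(2m+4)\eta,\quad \beta_l=\lfloor b_l\rfloor+\eta,\quad \kappa_l=\beta_1+\dots+\beta_l,\quad N_i=2^{\kappa_{\ell(i)}},
\]
with $\kappa_0=0$. Let $\mathcal A$ be the event that $\imath_\pi\ge\sigma_\pi(b)-\gamma$ for all $\pi$. We construct a protocol with error at most $\Pr(\mathcal A^c)+O(2^{-\gamma})$. This suffices because $\Pr(\mathcal A^c)\le\Phi(b)$.

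\underline{Padding}: Terminal 1 announces independent uniform $d$-bit strings $\xi_1,\dots,\xi_L$, and terminal $i$ appends $\xi_1,\dots,\xi_{\ell(i)}$ to its observation. For the rest of this subsection, $X_i$ and $\imath_\pi$ refer to the padded source. Probabilities are not conditioned on $\xi$ unless this is shown. The disclosure of $\xi$ is accounted for in the secrecy analysis. Padding adds $d\,\sigma_\pi(\one)$ to $\imath_\pi$, so on $\mathcal A$ we have
\begin{equation}\label{eq:margin}
\imath_\pi\ge\sigma_\pi(\beta)-\gamma+(d-\eta)\sigma_\pi(\one)>\sigma_\pi(\beta)+2(m+1)\eta\quad\text{for all }\pi .
\end{equation}

\underline{Codebook Generation}: Each terminal $i$ draws a private uniform index $J_i\in[1:N_i]$. In the order $i=1,\dots,m$, terminal $i$ forms a list $C_i=(C_i(1),\dots,C_i(N_i))$. It sets $C_i(J_i)=X_i$ and draws the other entries independently from
\[
\mu_i=P_{X_i|C_{<i}},\qquad C_{<i}=(C_1,\dots,C_{i-1}).
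\]
Terminal 1 also draws and announces independent uniformly random functions
\[
\varphi_i:[1:N_i]\to\{0,1\}^{\eta+\gamma},\qquad g_l:\prod_{i\in M_l}[1:N_i]\to\{0,1\}^{s_l}.
\]
Here $s_l=\max\{\lfloor b_l\rfloor-\tau-\gamma,0\}$ and $\tau=Ld+m(\eta+\gamma)=O(\gamma)$.

\underline{Encoding and Transmission}: In its turn, terminal $i$ announces $C_i$ and $\varphi_i(J_i)$.

\underline{Analysis of the Codebooks}: Let $C=(C_1,\dots,C_m)$. For $T\subseteq M$ put $Y_T=(X_T,J_T)$, and define the following random variables at the realized values:
\[
h(T)=-\log P(X_T),\qquad u(T)=-\log P(J_T|C),\qquad
\lambda_i(T)=\log\frac{P(C_i|Y_T,C_{<i})}{P(C_i|C_{<i})}.
\]
The function $u$ is nondecreasing and $u(\emptyset)=0$. Given $C_{<i}$, the entries of $C_i$ are i.i.d.\ with law $\mu_i$. Hence $\lambda_i(T)=-\log\mu_i(X_i)$ whenever $i\in T$. Since $(J_T,C)$ determines $X_T$, Bayes' rule gives
\begin{equation}\label{eq:bayes}
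h(T)+\sum_{i\in T}\log\big(N_i\mu_i(X_i)\big)=u(T)+\sum_{i\notin T}\lambda_i(T).
\end{equation}

\begin{lemma}\label{le:list}
Outside an event of probability $O(2^{-\gamma})$, the following hold for all $i$, $S$ and $T$.

(i) $|u(\{i\})-\kappa_{\ell(i)}|\le\gamma$.

(ii) $u(S\cup T)+u(S\cap T)\le u(S)+u(T)+\gamma$.

(iii) If $i\notin T$, then $\lambda_i(T)\ge-\gamma$. If moreover $\lambda_i(T)>\gamma$, then $u(T\cup\{i\})\le u(T)+\gamma$.
\end{lemma}
\begin{proof} See Appendix \ref{app:list}. \end{proof}

The next lemma is deterministic and is the central step.

\begin{lemma}\label{le:merge}
If (i)--(iii) and \eqref{eq:margin} hold, then $u(M_l)\le\kappa_l+\eta-3\gamma$ for every $l$.
\end{lemma}
\begin{proof}
For nonempty $T$, let $\ell(T)$ be the highest level in $T$ and let $e(T)=u(T)-\kappa_{\ell(T)}$. By (i) and monotonicity, $e(T)\ge-\gamma$. Call $T$ \emph{tight} if $e(T)+3\gamma\le2^{|T|+1}\gamma$. Singletons are tight, and every tight set has $e(T)\le\eta-3\gamma$. Say that $T$ \emph{captures} $i\notin T$ if $u(T\cup\{i\})\le u(T)+\gamma$.

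A tight set $T$ captures no terminal $i$ of level above $\ell(T)$, because
\[
u(T\cup\{i\})\ge u(\{i\})\ge\kappa_{\ell(T)}+\eta-\gamma>u(T)+\gamma .
\]
Suppose next that a tight set $T$ captures $i\in S$, where $S$ is tight, $\ell(S)=\ell(i)\le\ell(T)$ and $T\not\subseteq S$. Apply (ii) to $T\cup\{i\}$ and $S$, whose intersection contains $i$. With (i), this gives
\[
u(T\cup S)\le u(T)+\gamma+u(S)-u(\{i\})+\gamma\le u(T)+e(S)+3\gamma .
\]
Both $T$ and $S$ are proper subsets of $T\cup S$, so
\[
e(T\cup S)+3\gamma\le(2^{|T|+1}+2^{|S|+1})\gamma\le2^{|T\cup S|+1}\gamma .
\]
Thus $T\cup S$ is tight.

We prove by induction on $l$ that $M_l$ is tight. Assume this for all lower levels. We maintain a labelled partition of $V_l$ in which every set $T_B=B\cup M_{a(B)}$ is tight, starting from singletons labelled 0. Suppose some $T_B$ captures a terminal $i$, which must have level at most $l$. If $\ell(i)<l$, raise the label of $B$ to $\ell(i)$. If $i$ lies in another block $B'$, merge $B$ and $B'$ and keep the larger label. Tightness is preserved by the preceding paragraph, with $S=M_{\ell(i)}$ or $S=T_{B'}$. Each step raises a label or removes a block, so the process stops. It yields a pattern $\pi$, possibly trivial, in which no $T_B$ captures a terminal.

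By \eqref{eq:Q},
\begin{equation}\label{eq:iota}
\imath_\pi=h(M_{l-1})+\sum_B\big[h(T_B)-h(M_{a(B)})\big]-h(M_l).
\end{equation}
Substitute \eqref{eq:bayes} into \eqref{eq:iota}. The terms $\log(N_i\mu_i(X_i))$ cancel, so each $h(T)$ may be replaced by the right side of \eqref{eq:bayes}. The empty set contributes zero. Every other set with a plus sign is tight and captures no terminal, so by (iii) it contributes at most $\kappa_{\ell(T)}+\eta+m\gamma$. For a nonempty set with a minus sign, the right side of \eqref{eq:bayes} is at least $\kappa_{\ell(T)}-(m+1)\gamma$. There are at most $m+1$ sets of each sign. Therefore
\[
\imath_\pi\le\kappa_{l-1}+\sum_B(\kappa_l-\kappa_{a(B)})-\kappa_l+(m+1)\big(\eta+(2m+1)\gamma\big)\le\sigma_\pi(\beta)+2(m+1)\eta .
\]
By \eqref{eq:margin}, $\pi$ must be trivial. Its only set $T_B$ is $M_l$, which is therefore tight.
\end{proof}

\underline{Decoding}: The lists $C_{M_l}$ are generated without reference to higher levels. Lemmas \ref{le:list} and \ref{le:merge} therefore apply also to the subsystem $M_l$, with the same $\eta$. Hence, on $\mathcal A$ and outside an event of probability $O(2^{-\gamma})$, every terminal $i\in V_l$ has
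\[
P(J_{M_l}|J_i,C_{M_l})\ge2^{(\kappa_l-\gamma)-(\kappa_l+\eta-3\gamma)}\ge2^{-\eta}.
\]
Terminal $i$ considers the at most $2^\eta$ values of $J_{M_l}$ whose conditional probability is at least $2^{-\eta}$. It selects one that agrees with $\varphi_j(J_j)$ for all $j\in M_l$. The candidates are independent of the functions $\varphi_j$, and a wrong one passes with probability at most $2^{-\eta-\gamma}$. So decoding fails on $\mathcal A$ with probability $O(2^{-\gamma})$.

\underline{Key Generation}: Terminal $i$ outputs $g_l(J_{M_l})$ for $l\le\ell(i)$, using its decoded indices. The protocol is upward, and each terminal speaks once.

\underline{Analysis of Secrecy and Uniformity}: Let $\Omega$ be the transcript without $g_1,\dots,g_L$. It consists of $C$, the functions $\varphi_i$, and $\tau$ further bits, namely $\xi$ and the values $\varphi_i(J_i)$. The functions $\varphi_i$ are independent of $(J_M,C)$. By \eqref{eq:markov}, except with probability $2^{-\gamma}$, the $\tau$ bits have probability at least $2^{-\tau-\gamma}$ given $J_{M_{l-1}}$, $C$ and these functions. In that case
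\[
P(J_{M_l}|J_{M_{l-1}},\Omega)\le2^{\tau+\gamma}\,2^{-(u(M_l)-u(M_{l-1}))}.
\]
The conclusions of Lemmas \ref{le:list} and \ref{le:merge} give $u(M_l)-u(M_{l-1})\ge\beta_l-\eta+2\gamma=\lfloor b_l\rfloor+2\gamma$. So on $\mathcal A$, outside an event of probability $O(2^{-\gamma})$,
\begin{equation}\label{eq:minent}
P(J_{M_l}|J_{M_{l-1}},\Omega)\le2^{-s_l-2\gamma}\quad\text{for all $l$ with }s_l>0 .
\end{equation}
We use the following form of privacy amplification \cite{BBCM95}. It allows $\Pr(\mathcal A^c)$ to be counted only once for all the keys.

\begin{lemma}\label{le:pa}
Let $Y$ and $E$ take finitely many values, and let $g$ be an independent uniformly random function from the range of $Y$ to $\{0,1\}^s$. Let $\mathcal G=\{P(Y|E)\le2^{-s-2\gamma}\}$. From $(Y,E,g)$ and fresh randomness one can generate a uniform $K\in\{0,1\}^s$, independent of $(E,g)$, such that $\Pr(\mathcal G\cap\{K\ne g(Y)\})\le2^{-\gamma}$.
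\end{lemma}
\begin{proof} See Appendix \ref{app:pa}. \end{proof}

For $s_l>0$, apply the lemma with $Y=J_{M_l}$, $E=(J_{M_{l-1}},\Omega)$ and $g=g_l$, and call the result $K_l$. It is uniform and independent of $(\bF,J_{M_{l-1}})$. This pair determines $X_{M_{l-1}}$, and the lower keys are generated from it. By the rectangle property, $(W_{M_{l-1}},K_1,\dots,K_{l-1})$ is then independent of $(J_{M_l},K_l)$ given $(\bF,J_{M_{l-1}})$. So the keys satisfy the first condition of Definition \ref{def:key}.

By \eqref{eq:minent} and the decoding analysis, some estimate is wrong with probability at most $\Pr(\mathcal A^c)+O(2^{-\gamma})$. Since $s_l\ge b_l-O(\gamma)$, and keys may be truncated, this proves \eqref{eq:ach}.

\subsection{Intuitive Justification of Secrecy}\label{ssec:int}

The list $C_i$ reduces the public uncertainty about terminal $i$ to $\kappa_{\ell(i)}$ bits, whatever its observation happens to be. No binning rate has to be chosen in advance. Later lists are at least as long, so they reveal almost nothing about $J_i$.

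The key fact is the alternative in Lemma \ref{le:list}(iii). A list leaks information about a group of other terminals only if that group can locate the true entry. Once each group has absorbed every entry that it can locate, nothing has leaked across groups, and the corresponding density $\imath_\pi$ is unchanged by the discussion. Short indices cannot carry a large density. So if all the densities are large, each level forms a single group that knows every lower index.

\section{Converse Proof}\label{sec:conv}

We may take $b$ to be an integer vector, at the cost of increasing $c$ by one. Fix a protocol with error at most $\eps$, and let $\mathcal S$ be the event that all estimates are correct. We show that for each $\pi$,
\begin{equation}\label{eq:onepattern}
\Pr\big(\mathcal S\cap\{\imath_\pi<\sigma_\pi(b)-(m+1)\gamma\}\big)\le(m+1)2^{-\gamma}.
\end{equation}
Since $\sigma_\pi(\one)\ge1$, a union bound over patterns then gives $\Phi(b-(m+1)\gamma\one)\le\eps+O(2^{-\gamma})$, as required.

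\underline{Reduction}: Let $\pi$ have level $l$. If $l=L$ or the protocol is upward, the terminals of $M_l$ run a protocol by themselves. We consider only these terminals and their transcript, again called $\bF$, and put $Q=Q_\pi$.

In the remaining case the source is degraded and $l<L$. Then $\pi$ has one block, with some label $a$. We enlarge this block to $B=M\setminus M_{l-1}$ and put $Q=P_{X_{M_{l-1}}}P_{X_B|X_{M_a}}$. By the Markov condition, $P$ and $Q$ extend $P_{X_{M_l}}$ and $Q_\pi$ by the same kernel. Their log-likelihood ratio is therefore still $\imath_\pi$.

\underline{The Test}: Run the protocol with source law $Q$. Given $W_{M_{l-1}}$, the variables $W_B$ are independent, and the law of $W_B$ depends only on $X_{M_{a(B)}}$. By the rectangle property, they remain independent given $(W_{M_{l-1}},\bF)$, and the law of $W_B$ then depends only on $(X_{M_{a(B)}},\bF)$.

Fix one terminal in each block $B$, and let $\hat K_B$ be its estimate of $(K_{a(B)+1},\dots,K_l)$. Let $q_B(\cdot\,|X_{M_{a(B)}},\bF)$ be the conditional law of $\hat K_B$ under $Q$, chosen arbitrarily where it is undefined. Put $b(B)=b_{a(B)+1}+\dots+b_l$. Let $\mathcal T$ be the event that the terminals' estimates of $K_1,\dots,K_l$ are consistent and
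\begin{equation}\label{eq:test}
q_B(\hat K_B|X_{M_{a(B)}},\bF)\le2^{\gamma-b(B)}\quad\text{for every }B .
\end{equation}

\underline{Error Probabilities}: Given $(W_{M_{l-1}},\bF)$, the common estimates of $K_1,\dots,K_{l-1}$ are fixed, since a terminal of $V_{l-1}$ computes them. Summing over the common estimate of $K_l$ gives
\[
Q(\mathcal T)\le2^{b_l}\prod_B2^{\gamma-b(B)}\le2^{m\gamma-\sigma_\pi(b)}.
\]
A change of measure yields $P(\mathcal T\cap\{\imath_\pi<\sigma_\pi(b)-(m+1)\gamma\})\le2^{-\gamma}$.

Under $P$, the tuple $(K_{a(B)+1},\dots,K_l)$ is uniform and independent of $(X_{M_{a(B)}},\bF)$. By \eqref{eq:markov}, it violates the inequality in \eqref{eq:test} with probability at most $2^{-\gamma}$. On $\mathcal S$ it equals $\hat K_B$, so $P(\mathcal S\setminus\mathcal T)\le m2^{-\gamma}$. This proves \eqref{eq:onepattern} and completes the proof of Theorem \ref{th:main}.

\section{Proof for Two Excluded Terminals}\label{sec:two}

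In this section, variables inside information quantities stand for blocks of $n$ copies, and addition of bits is modulo 2.

\subsection{Two Inequalities}

Let terminals observing $X$ and $Y$ share the top key, of rate $R_P$. Let it be hidden from terminals observing $Z$ and $Z'$, which share the key $K_1$, of rate $R_S$. For a point of the capacity region there is a sequence of protocols with vanishing error and rates tending to that point. Fano's inequality gives
\begin{equation}\label{eq:fano}
nR_S\le I(Z;Z'|\bF)+o(n),\qquad nR_P\le I(X;Y|Z,Z',\bF)+o(n).
\end{equation}
The private randomness drops out of both bounds by the rectangle property.

\begin{lemma}\label{le:pot}
Let $\Theta_0,\Theta_1,\Theta_2$ be functions of a finite source. Suppose that, apart from the terminal observing $Z$, each terminal observes a function of $(\Theta_0,\Theta_1)$ or of $(\Theta_0,\Theta_2)$. Then
\[
I(\Theta_1;\Theta_2|\Theta_0,\bF)\le I(\Theta_1;\Theta_2|\Theta_0)+I(Z;\bF).
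\]
\end{lemma}
\begin{proof}
A message $F_t$ is independent of the source given the speaker's observation and $F_{<t}$. Conditioning on $F_t$ increases $I(\Theta_1;\Theta_2|\Theta_0,F_{<t})$ by at most
\[
\min\{I(F_t;\Theta_2|\Theta_0,\Theta_1,F_{<t}),\ I(F_t;\Theta_1|\Theta_0,\Theta_2,F_{<t})\}.
\]
This is zero unless the terminal observing $Z$ speaks, in which case it is at most $I(F_t;Z|F_{<t})$. Summing over $t$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{th:two}(a)}

We add a terminal holding a one-time pad to the dyadic and triadic distributions of \cite{JC17}. Let $A_0,A_1,A_2$ be uniform bits and let $S$ be a uniform two-bit string, all independent. In both sources,
\[
X=(A_0,A_1,S),\qquad Y=(A_0,A_2,S),\qquad Z'=S .
\]
In the first source $Z=(A_1,A_2)$, and in the second $Z=(A_0,A_1+A_2)$. One terminal of $V_1$ observes $Z$ and the others in $M_{L-1}$ observe $Z'$. One terminal of $V_L$ observes $X$ and the others observe $Y$. Apart from $S$, in either source each of $X,Y,Z$ carries two bits and any two carry all three. So the entropies agree, and all marginals are uniform by linearity.

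In the first source, announcing $(A_1,A_2)+S$ gives every terminal the key $K_1=(A_1,A_2)$, and leaves $K_L=A_0$ private. Hence $(R_S,R_P)=(2,1)$ is achievable, with all other rates zero.

In the second source, Lemma \ref{le:pot} gives $I(A_1;A_2|A_0,S,\bF)\le I(Z;\bF)$. By \eqref{eq:fano}, up to $o(n)$,
\begin{align*}
nR_S&\le2n-I(Z;\bF)-H(Z|S,\bF),\\
nR_P&\le I(A_1;A_2|A_0,S,\bF)+H(A_1+A_2|A_0,S,\bF)\le I(Z;\bF)+H(Z|S,\bF).
\end{align*}
Thus $R_S+R_P\le2$, and the regions differ.

\subsection{Proof of Theorem \ref{th:two}(b)}

A matroid with ground set $E$ and rank function $r$ is \emph{almost entropic} if $r$ is a limit of functions $T\mapsto H(G_T)$ of finite random variables $(G_e)_{e\in E}$. Such limits form a closed convex cone \cite{Yeung08}. Yashfe \cite{Yashfe25} proved that no algorithm decides whether a given finite matroid is almost entropic. We reduce from this problem, encoding dependencies as decoding requirements in the manner of \cite{ESG10}.

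\underline{The Source}: Fix a basis $B$ and let $k=|B|$. Let $\mathcal P$ be the set of pairs $p=(I,e)$ with $I$ independent, $e\notin I$ and $r(I\cup\{e\})=|I|$. Put $q=|\mathcal P|$. Take independent uniform bits $A_e$ for $e\in E$, and $D_p,S_p,S'_p$ for $p\in\mathcal P$. The four main terminals observe
\[
X=(A_E,S'),\qquad Y=(A_B,S'),\qquad Z=(D_p+A_e)_{p=(I,e)\in\mathcal P},\qquad Z'=(S,S').
\]
For each $p=(I,e)$, a helper observes $(A_I,D_p,S_p)$. We show that $(q,k)$ lies in the capacity region if and only if the matroid is almost entropic.

\underline{Necessity}: Suppose $(q,k)$ is in the region. Since $H(Z)=nq$, \eqref{eq:fano} gives
\[
I(Z;\bF)=o(n),\qquad H(Z|Z',\bF)=o(n),\qquad H(A_B|Z',\bF)\ge nk-o(n).
\]
For $p=(I,e)$, apply Lemma \ref{le:pot} with $\Theta_0=(A_I,Z')$, $\Theta_1=D_p$ and $\Theta_2=(A_E,(D_{p'})_{p'\ne p})$. It gives $I(D_p;A_e|A_I,Z',\bF)=o(n)$. Since $D_p$ and $Z$ determine $A_e$, we obtain
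\begin{equation}\label{eq:dep}
H(A_e|A_I,Z',\bF)=o(n).
\end{equation}
Let $r_n(T)=H(A_T|Z',\bF)/n$, which lies in the cone above. Given $T$, take a maximal independent set $I\subseteq T$ and extend it to a basis $B'$. By \eqref{eq:dep}, $r_n(T)\le|I|+o(1)$, and also
\[
k-o(1)\le r_n(E)\le r_n(B')+o(1)\le r_n(T)+k-|I|+o(1).
\]
Hence $r_n\to r$, and the matroid is almost entropic.

\underline{Sufficiency}: Suppose the matroid is almost entropic, and fix $\delta>0$. There are an integer $N$ and random $N$-bit strings $G_e$ with $|H(G_T)-Nr(T)|\le\delta N$ for all $T$. To obtain them, take many i.i.d.\ copies of a close approximation to $r$ and compress each component with small error.

For each group of $N$ source symbols, terminal $X$ draws a fresh copy of $G_E$ and announces $A_E+G_E$. This announcement is independent of $G_E$. Given it, $A_T$ has entropy $H(G_T)$ per group. In particular, for $p=(I,e)$, the further conditional entropy of $A_e$ given $A_I$ is at most $2\delta N$. By the Slepian--Wolf theorem \cite{SW73}, terminal $X$ can announce a bin index of rate $3\delta$ from which helper $p$ recovers $A_e$ with vanishing error. Helper $p$ then announces $Z_p+S_p$. Terminal $Z'$ recovers $Z$ and announces $Z+S'$.

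Take $Z$ as the SK. By privacy amplification, $X$ and $Y$ can hash $A_B$ to a key of rate $\max\{k-(3q+2)\delta,0\}$ that is secret from the announcements of $X$. If the helpers used the true values of $A_e$, the remaining transcript would be $(Z+S,Z+S')$. The triple $(Z,S,S')$ is uniform and independent of $A_E$ and the randomness of $X$, so both keys would be secure. The actual run differs from this one with vanishing probability. By the remark after Definition \ref{def:key}, the error tends to zero. Letting $\delta\to0$ completes the proof.

\section{Conclusion}\label{sec:concl}

We have determined the finite-length tradeoff between a secret key and a private key for arbitrary sources with one excluded terminal, and between any number of keys for degraded sources. The strong converse and the second-order region are consequences. With two excluded terminals, no formula in terms of entropies exists. Our undecidability proof uses helpers, and we have not settled whether the region without helpers is computable. We have also made no attempt to optimize the constant $c$ or the length of the messages.

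\appendix
\vspace{8mm}
\noindent{\Large\textbf{Appendix}}

\section{Proof of Lemma \ref{le:list}}\label{app:list}

There are $O(1)$ choices of $i$, $S$ and $T$, so we may treat each separately. Three of the claims follow from \eqref{eq:markov}:

$\bullet$ for $u(\{i\})\le\kappa_{\ell(i)}+\gamma$, take $q$ uniform;

$\bullet$ for (ii), take $q=P(J_S|C)P(J_T|C)/P(J_{S\cap T}|C)$;

$\bullet$ for $\lambda_i(T)\ge-\gamma$, take $q=P(C_i|C_{<i})$.

Let $i\notin T$ and $\rho(x)=P(X_i=x|Y_T,C_{<i})/\mu_i(x)$. By construction,
\[
P(C_i=v,J_i=j\,|\,Y_T,C_{<i})=\frac{\rho(v(j))}{N_i}\prod_{j'=1}^{N_i}\mu_i(v(j')).
\]
Put $\Delta=N_i^{-1}\sum_{j\ne J_i}\rho(C_i(j))$. Then
\begin{equation}\label{eq:decoy}
2^{\lambda_i(T)}=\Delta+\frac{\rho(X_i)}{N_i},\qquad P(J_i|Y_T,C_{\le i})=1-\Delta2^{-\lambda_i(T)},\qquad \mE[\Delta\,|\,Y_T,C_{<i}]\le1 .
\end{equation}
The last bound holds because the decoys have law $\mu_i$. By Markov's inequality and \eqref{eq:markov}, except with probability $2^{2-\gamma}$,
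\[
\Delta\le2^{\gamma-1}\quad\text{and}\quad P(J_i|Y_T,C)\ge2^{1-\gamma}P(J_i|Y_T,C_{\le i}).
\]
If also $\lambda_i(T)>\gamma$, then $P(J_i|Y_T,C_{\le i})\ge1/2$. Hence $u(T\cup\{i\})-u(T)=-\log P(J_i|Y_T,C)\le\gamma$, which proves (iii).

It remains to bound $u(\{i\})$ from below. Taking $T=\emptyset$ shows that $P(J_i|C_{\le i})=1/N_i$. For $t>i$, apply \eqref{eq:decoy} to terminal $t$ and $T=\{i\}$. Given $C_{<t}$, the variables $Y_T$ and $J_i$ determine each other, so $\rho(X_t)=P(J_i|X_t,C_{<t})/P(J_i|C_{<t})$. Thus
\[
P(J_i|C_{\le t})=P(J_i|C_{<t})\,2^{\lambda_t(\{i\})}\le P(J_i|C_{<t})\,\Delta+\frac1{N_t}.
\]
Take expectations and use $N_t\ge N_i$. By induction on $t$, $\mE[P(J_i|C)]\le m/N_i$. Therefore $u(\{i\})<\kappa_{\ell(i)}-\gamma$ with probability at most $m2^{-\gamma}$.

\section{Proof of Lemma \ref{le:pa}}\label{app:pa}

Let $\nu(k)=\Pr(\mathcal G\cap\{g(Y)=k\}\,|\,E,g)$. On $\mathcal G$, set $K=g(Y)$ with probability $\min\{1,2^{-s}/\nu(g(Y))\}$. In all other cases, draw $K$ with probabilities proportional to $(2^{-s}-\nu(k))^+$. Then $K$ is uniform given $(E,g)$.

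Given $E$, the variable $\nu(k)$ has mean at most $2^{-s}$ and variance at most $2^{-s}\cdot2^{-s-2\gamma}$ over the choice of $g$. Hence
\[
\Pr(\mathcal G\cap\{K\ne g(Y)\})\le\sum_k\mE\big[(\nu(k)-2^{-s})^+\big]\le2^s\cdot2^{-s-\gamma}=2^{-\gamma}.
\]

\section{General Alphabets}\label{app:gen}

For each alphabet, choose an increasing sequence of finite partitions that generates its $\sigma$-field. Let $\bar X_i$ be the quantization of $X_i$ at stage $n_{\ell(i)}$, and let $\bar\imath_\pi$ be the densities of the quantized source. We let $n_1\to\infty$, then $n_2\to\infty$, and so on.

For a pattern of level $l$,
\[
\bar\imath_\pi=\log P(\bar X_{V_l}|\bar X_{M_{l-1}})-\sum_B\log P(\bar X_B|\bar X_{M_{a(B)}}).
\]
By martingale convergence, the first $l-1$ limits replace the conditioning variables by their unquantized versions, almost surely. The result is the log-likelihood ratio of $P$ to $Q_\pi$ on the $\sigma$-field generated by $(X_{M_{l-1}},\bar X_{V_l})$. In the next limit it converges $P$-almost surely to $\imath_\pi$. So the iterated upper limit of $\Pr\{\bar\imath_\pi\le\sigma_\pi(b)-\gamma\text{ for some }\pi\}$ is at most $\Phi(b)$.

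Run the protocol of Section \ref{sec:ach} on the quantized source. Its keys must also be hidden from the unquantized observations. Let $\theta_l$ be the expected variational distance between the laws of $\bar X_{M\setminus M_{l-1}}$ given $X_{M_{l-1}}$ and given $\bar X_{M_{l-1}}$. It tends to zero in the first $l-1$ limits, again by martingale convergence. If these two laws were equal, $K_l$ would be independent of $(\bF,W_{M_{l-1}},K_1,\dots,K_{l-1})$ for the unquantized $W$. So $K_l$ is within distance $2\theta_l$ of being uniform and independent of this tuple. Maximal coupling given the tuple, for each $l$, produces keys that satisfy Definition \ref{def:key}, at an extra error of at most $2\sum_l\theta_l$. A suitable finite choice of $n_1,\dots,n_L$ therefore gives error at most $\Phi(b)+O(2^{-\gamma})$.

\section{Proof of Corollary \ref{cor:iid}}\label{app:cor}

For $n$ copies, the vector of densities is a sum of $n$ bounded i.i.d.\ vectors. Let $\Phi_n$ be the corresponding function $\Phi$.

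(a) Suppose $\sigma_\pi(R)\le I_\pi$ for all $\pi$, and let $0<\delta<1$. If $I_\pi=0$, then $\imath_\pi=0$ almost surely and $\sigma_\pi(R)=0$. For the other patterns the law of large numbers applies, so $\Phi_n((1-\delta)nR)\to0$. Now \eqref{eq:ach} with $\gamma=\lceil\sqrt n\rceil$, followed by $\delta\to0$, shows that $R$ is in the region. If instead $\sigma_\pi(R)>I_\pi$ for some $\pi$, use \eqref{eq:conv} with $\gamma=\lceil\delta n\rceil$ for small $\delta$. Hoeffding's inequality shows that the error tends to one exponentially fast.

(b) By the multivariate Berry--Esseen theorem \cite{Bentkus03}, a normalized sum of bounded i.i.d.\ vectors and its Gaussian limit give probabilities within $O(n^{-1/2})$ of each other to every convex set. We apply this within the range of the covariance matrix, and obtain $\Phi_n=\Psi_n+O(n^{-1/2})$ uniformly. Taking $\gamma=\lceil\log n\rceil$ in Theorem \ref{th:main} gives the two bounds. If all variances are positive, each $\mathsf N_\pi$ has a bounded density. Shifting $b$ by $O(\log n)$ then changes $\Psi_n(b)$ by $O((\log n)/\sqrt n)$.

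\end{document}
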